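\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Critical Binder Cumulant of the Ising Model on Triangular and Square Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate exactly the critical Binder cumulant $U^*$ of the two-dimensional Ising model with periodic boundary conditions, in the scaling limit and for every shape of the torus. This constant has so far been obtained only by simulation, by transfer-matrix extrapolation, or by numerical integration of the four-spin correlation function. We show that the integrated four-spin function is a Hermitian form in the solutions of a fifth-order modular differential equation, and we find its coefficients in closed form. The result is $U^*=0.61182773$ for the $L\times L$ triangular lattice and $U^*=0.61068967$ for the $L\times L$ square lattice. The same formula gives a closed expression for the Burkhardt--Derrida amplitude of the cylinder, $A=2.4603999$.
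\end{abstract}

\maketitle

\section{Introduction}

The Ising ferromagnet on the triangular lattice was solved in zero field in 1950 \cite{Wannier}. Its transition temperature $T_c=4/\ln 3$ and its exponents are known, which makes it a standard test for finite-size methods. The most common of these methods uses the fourth-order cumulant of the magnetization \cite{Binder}. The cumulant curves for different sizes cross near $T_c$, at a height that tends to a universal number $U^*$. Luo, Loan, Liu and Lin \cite{Luo} simulated periodic triangular lattices with $L\le 50$. They obtained $T_c=3.6403(2)$ from the crossings, and then estimated the exponents at that temperature.

The exact solution gives the temperature of the limiting crossing point but not its height, which depends on the shape of the torus \cite{KB,Selke}. Kamieniarz and Bl\"ote \cite{KB} extrapolated transfer-matrix data to $U^*=0.6118277(1)$ for the triangular lattice and $0.6106901(5)$ for the square lattice. Burkhardt and Derrida \cite{BD} treated the cylinder by numerical integration of conformal correlations. Di Francesco, Saleur and Zuber \cite{DSZ} found the spin correlations on the torus, and so reduced $U^*$ to a six-dimensional integral. They evaluated it by Monte Carlo integration, and Salas and Sokal \cite{SS} refined the value to $0.6106924(16)$ for the square torus. Exact cumulants are available for the magnetization of a ring or an interval \cite{line}. To our knowledge the integral for the total magnetization has not been evaluated for any torus.

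Here we evaluate it for all tori. The answer is Eq.~(\ref{main}). The first step is a change of variables that turns the four-spin function on the torus into the four-spin function of the plane, taken at three values of the Weierstrass function. We then use three established tools: the factorization of complex integrals into periods \cite{DF,KLT}, the Wronskian method for modular differential equations \cite{MMS}, and the theory of rigid differential equations \cite{Katz,Oshima}.

Section II defines the cumulant and carries out the change of variables. Section III states the exact formula, derives it, and compares it with earlier estimates. Section IV contains our conclusions.

\section{Model and calculation details}

We consider the Hamiltonian and the cumulant
\begin{equation}
H=-\sum_{\langle i,j\rangle}S_iS_j,\qquad
U(T,L)=1-\frac{\langle m^4\rangle}{3\langle m^2\rangle^2},
\end{equation}
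where $S_i=\pm1$ and $m$ is the magnetization per spin. After rescaling by $L$, a periodic lattice fills a torus $\mathbb T=\mathbb C/\Lambda$ with $\Lambda=\mathbb Z+\tau\mathbb Z$. The $L\times L$ triangular lattice has $\tau=\rho\equiv e^{i\pi/3}$, and the $L\times L$ square lattice has $\tau=i$. We write
\[
t={\rm Im}\,\tau,\quad q=e^{2\pi i\tau},\quad
\Theta=\sum_{\nu=2}^4|\theta_\nu(0)|,\quad
\Omega(z)=\frac{\theta_1(z)}{\theta_1'(0)},\quad
\gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)} .
\]
Here $\theta_1$ vanishes on $\Lambda$, and $\theta_1'(0)=2\pi\eta^3$ with $\eta$ the Dedekind function.

In the scaling limit at $T_c$ the spin correlations are \cite{DSZ,SS}
\begin{align}
C_2(z)&=\frac1\Theta\sum_{\nu=1}^4\frac{|\theta_\nu(z/2)|}{|\Omega(z)|^{1/4}},\label{C2}\\
C_4(z_1,\dots,z_4)&=\frac1\Theta\sum_{\nu=1}^4\left[\frac12
\Big|\theta_\nu\Big(\frac{z_1+z_2-z_3-z_4}2\Big)\Big|^2
\Big|\frac{\Omega_{12}\Omega_{34}}{\Omega_{13}\Omega_{14}\Omega_{23}\Omega_{24}}\Big|^{1/2}
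+(2\leftrightarrow3)+(2\leftrightarrow4)\right]^{1/2},\label{C4}
\end{align}
with $\Omega_{ij}=\Omega(z_i-z_j)$. The critical cumulant is
\begin{equation}
U^*(\tau)=1-\frac V3,\qquad
V=\frac{\int_{\mathbb T^3}C_4(z_1,z_2,z_3,0)}{t\,\big(\int_{\mathbb T}C_2\big)^2}.\label{defU}
\end{equation}
As in Refs.~\cite{DSZ,SS}, Eqs.~(\ref{C2})--(\ref{defU}) are our starting point. Convergence of the correlations to these limits has been proved for the square lattice \cite{BI}. For the triangular lattice we rely on universality, which we do not prove. The evaluation of (\ref{defU}) involves no further assumption.

Introduce the variables
\[
u=\tfrac12(z_1+z_2-z_3-z_4),\quad v=\tfrac12(z_1-z_2+z_3-z_4),\quad w=\tfrac12(z_1-z_2-z_3+z_4),
\]
so that the six differences $z_i-z_j$ are $u\pm v$, $u\pm w$ and $v\pm w$. Put $x=\wp(u)$, $y=\wp(v)$, $z=\wp(w)$. The Weierstrass function satisfies
\begin{equation}
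\wp(u)-\wp(v)=-\frac{\Omega(u+v)\Omega(u-v)}{\Omega(u)^2\Omega(v)^2},\qquad
\wp'(u)=-\frac{\Omega(2u)}{\Omega(u)^4}.\label{add}
\end{equation}
By the first identity, the $\nu=1$ term of the sum in (\ref{C4}) equals $|\theta_1'(0)|\,G$, where
\begin{equation}
G(x,y,z)=\frac{\big[\frac12(|x-y|+|y-z|+|z-x|)\big]^{1/2}}{|(x-y)(y-z)(z-x)|^{1/4}}.\label{G}
\end{equation}
This is the planar four-spin function \cite{BPZ} with one spin at infinity.

Shifting $z_1$ by $1$, $\tau$ and $1+\tau$ turns the $\nu=1$ term into the other three. We may therefore keep this term alone and let $z_1$ range over $\mathbb C/2\Lambda$. Then $(u,v,w)$ covers $\mathbb T^3$ once, and the real Jacobian is $4$. Treating $C_2$ in the same way with the second identity in (\ref{add}), we find $\int C_n=8\pi|\eta|^3I_n/\Theta$ for $n=2,4$, where
\begin{equation}
I_2=\int_{\mathbb T}|\wp'(u)|^{-1/4}d^2u,\qquad
I_4=\int_{\mathbb T^3}G\,d^2u\,d^2v\,d^2w,\qquad
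V=\frac{\Theta\,I_4}{8\pi t|\eta|^3I_2^2}.\label{I}
\end{equation}
If $d_{\min}$ and $d_{\max}$ are the shortest and longest sides of the triangle $xyz$, the triangle inequality gives
\begin{equation}
G\le\sqrt2\,d_{\min}^{-1/4},\qquad
G=|x-y|^{-1/4}+|y-z|^{-1/4}+|z-x|^{-1/4}+O(d_{\max}^{-1/4}).\label{Gbound}
\end{equation}
In particular $I_4$ is finite.

We also need the conformal blocks of $G$. One has $G=|\varphi_1|^2+|\varphi_2|^2$ with
\begin{equation}
(\varphi_1,\varphi_2)=\Big[\frac{z-x}{(y-x)(z-y)}\Big]^{1/8}\Big(\cos\frac\alpha2,\ \sin\frac\alpha2\Big),
\qquad \sin^2\alpha=\frac{y-x}{z-x}.\label{blocks}
\end{equation}
Indeed, $|\cos\frac\alpha2|^2+|\sin\frac\alpha2|^2=\cosh({\rm Im}\,\alpha)$ and $1+|\sin\alpha|^2+|\cos\alpha|^2=2\cosh^2({\rm Im}\,\alpha)$. Analytic continuation sends $\alpha$ to $\pm\alpha+n\pi$, so the monodromy of $\varphi$ is a finite unitary group. Two holomorphic vectors with the same norm differ by a constant unitary matrix. Since $G$ is symmetric, permutations of $x,y,z$ also act on $\varphi$ by such matrices.

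\section{Results and discussion}

We first state the result. Let $\delta=q\,d/dq$, let a prime on an Eisenstein series $E_k=1+O(q)$ denote $\delta$, and let $p(s)=s^5+p_3s^3+p_2s^2+p_1s+p_0$. Consider the equation
\begin{multline}
\Big[\delta^5+p_3\big(E_4\delta^3+\tfrac32E_4'\delta^2+\tfrac9{10}E_4''\delta+\tfrac15E_4'''\big)
+p_2\big(E_6\delta^2+E_6'\delta+\tfrac27E_6''\big)\\
+p_1\big(E_8\delta+\tfrac12E_8'\big)+p_0E_{10}\Big]F=0,\label{ode}
\end{multline}
whose indicial polynomial is $p$. We take
\begin{equation}
p(s)=(s+\tfrac18)^2(s+\tfrac1{16})^2(s-\tfrac38)
=s^5-\frac{23}{16^2}s^3-\frac{66}{16^3}s^2-\frac{68}{16^4}s-\frac{24}{16^5}.\label{p}
\end{equation}
Write the operator in (\ref{ode}) as $p(\delta)+\sum_{m\ge1}q^mb_m(\delta)$, and define the Frobenius series
\begin{equation}
f(s;q)=\sum_{n\ge0}a_n(s)q^n,\qquad a_0=1,\qquad
p(s+n)\,a_n=-\sum_{m=1}^nb_m(s+n-m)\,a_{n-m}.\label{rec}
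\end{equation}
Let $f_0,f_1,f_2$ be its values at $s=-\frac18,-\frac1{16},\frac38$, and let a dot denote $\partial/\partial s$. Let $q^{\pm1/32}g_\pm(q)$, with $g_\pm(0)=1$, be the two power-series solutions of
\begin{equation}
\delta^2F=E_4F/1024.\label{ode2}
\end{equation}
All these series converge for $|q|<1$. We shall show that, for every $\tau$,
\begin{equation}
\boxed{\;U^*(\tau)=1-\frac{\Theta\,|\eta|^3}{2|q|^{1/8}}\;\frac{N}{t\,R^2}\;}\label{main}
\end{equation}
where
\begin{align}
R&=|g_-|^2+\kappa\,|q|^{1/8}|g_+|^2,\label{R}\\
N&=(t-A)|f_0|^2-\frac{{\rm Re}(\dot f_0\bar f_0)}{2\pi}
+\kappa^2|q|^{1/8}\Big[(t-B)|f_1|^2-\frac{{\rm Re}(\dot f_1\bar f_1)}{2\pi}\Big]+C\,|q|\,|f_2|^2.\label{N}
\end{align}
With $\psi=\Gamma'/\Gamma$ and $\Psi(x)=\psi(x)+\psi(1-x)-2\psi(1)$, the four constants are
\begin{align}
\kappa&=-\frac{128}{\gamma(\frac18)^2\gamma(\frac5{16})\gamma(\frac7{16})}=-0.9622143955,\label{kappa}\\
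A&=\frac{8\sqrt2\ln(1+\sqrt2)-6\ln2+2\Psi(\frac5{16})-2\Psi(\frac1{16})}{4\pi}=2.4603998985,\label{A}\\
B&=\frac{20\sqrt2\ln(1+\sqrt2)-48\ln2-64-2\Psi(\frac5{16})-2\Psi(\frac1{16})}{4\pi}=-2.6586785455,\label{B}\\
C&=-\frac{72\,\kappa^2}{2401\,\pi\,\gamma(\frac5{16})^2\gamma(\frac7{16})^2}=-0.0011412875.\label{C}
\end{align}
Subsection A evaluates $I_2$, and Subsection B fixes the normalization. Subsections C--E evaluate $I_4$.

\subsection{Evaluation of the second moment}

Let $e_1,e_2,e_3$ be the values of $\wp$ at $\frac12,\frac{1+\tau}2,\frac\tau2$, and put $\lambda=(e_2-e_3)/(e_1-e_3)$. As $t\to\infty$ we have $e_1-e_3\to\pi^2$ and $\lambda\simeq16q^{1/2}$. Taking $\wp$ as the integration variable gives
\[
I_2=2^{-5/4}|e_1-e_3|^{-11/8}\int_{\mathbb C}|x(x-\lambda)(x-1)|^{-9/8}d^2x .
\]
By the Dotsenko--Fateev formula \cite{DF}, the last integral equals
\[
\pi\gamma(\tfrac7{16})^2\gamma(\tfrac18)\Big[|\lambda|^{-1/4}\big|{}_2F_1(\tfrac9{16},\tfrac7{16};\tfrac78;\lambda)\big|^2
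+\frac\kappa2\big|{}_2F_1(\tfrac9{16},\tfrac{11}{16};\tfrac98;\lambda)\big|^2\Big].
\]

To convert this to a $q$-series we use the Wronskian method \cite{MMS}, which will be needed again. Take a $d$-dimensional space of holomorphic functions of $\tau$. Suppose that it is preserved by the modular transformations of integer weight $k$, and that its elements grow at most like a power of $|q|^{-1}$. It has a basis with distinct leading terms $\tau^jq^s$, where $0\le j<m_s$. We call the numbers $s$, counted $m_s$ times, its exponents. The Wronskian is a modular form of weight $d(k+d-1)$, with a character, and it has order $\sum s$ at the cusp. The valence formula then gives
\begin{equation}
\sum s=\frac{d(k+d-1)}{12}-\frac l6,\qquad l\in\{0,1,2,\dots\}.\label{valence}
\end{equation}
If $l=0$, the Wronskian has no zeros. The space is then the solution space of a monic modular differential equation with holomorphic coefficients.

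After multiplication by $\eta^{3/4}$, the two holomorphic blocks of $I_2$ span such a space with $k=-1$ and exponents $\mp\frac1{32}$. Thus $l=0$. There is no modular form of weight 2, and those of weight 4 are multiples of $E_4$, so the equation is (\ref{ode2}). Hence
\begin{equation}
I_2=2^{-9/4}\pi^{-7/4}\gamma(\tfrac7{16})^2\gamma(\tfrac18)\,|\eta|^{-3/2}|q|^{-1/16}R.\label{I2}
\end{equation}

\subsection{Limit of a long torus}

In the variable $X=(\wp-e_3)/(e_2-e_3)$, the area measure of $\mathbb T$ becomes $d\mu_\lambda/(2|e_1-e_3|)$, where
\[
d\mu_\lambda=\frac{d^2X}{|X(X-1)(1-\lambda X)|}.
\]
Divide the plane into the disc $|X|\le2$ and the shells $2^j<|X|\le2^{j+1}$, $j\ge1$. Uniformly in small $\lambda$ and in $X'$, each piece has bounded mass, and the integral of $|X-X'|^{-1/4}d\mu_\lambda(X)$ over the $j$th piece is $O(2^{-j/4})$.

Insert the second relation (\ref{Gbound}) in $I_4$, and sort the configurations by the shell of the outermost point. The error term contributes at most a constant times $|\lambda|^{-1/4}\sum_j(j+1)^22^{-j/4}$. Therefore
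\[
I_4=\frac{3t\,K_\lambda}{4|e_1-e_3|^2|e_2-e_3|^{1/4}}+O(|q|^{-1/8}),\qquad
K_\lambda=\iint|X-X'|^{-1/4}d\mu_\lambda\,d\mu_\lambda .
\]
The same estimates show that $K_\lambda\to K_0$.

Let $k_0=\int_{\mathbb C/\mathbb Z}|\sin\pi u|^{-1/4}d^2u$. The substitution $X=\sin^2\pi u$ turns $d\mu_0$ into $2\pi^2d^2u$ on $\mathbb C/\mathbb Z$, and $X-X'$ into $\sin\pi(u+u')\sin\pi(u-u')$. It gives $K_0=2\pi^4k_0^2$. It also gives $2^{1/4}\pi^2k_0$ for the leading Dotsenko--Fateev coefficient $\int|X(X-1)|^{-9/8}d^2X$. Consequently, as $t\to\infty$,
\begin{equation}
I_4\simeq\frac{3k_0^2}{4\sqrt\pi}\,t\,|q|^{-1/8},\qquad
I_2\simeq\frac{k_0}{4\pi^{3/4}}|q|^{-1/8},\qquad V\to3.\label{long}
\end{equation}

\subsection{Number of independent periods}

Let $Y$ be $\mathbb T^3$ with the six divisors $u=\pm v$, $u=\pm w$, $v=\pm w$ removed. The vector $\varphi$ is holomorphic and multivalued on all of $Y$. This includes $u=0$, where $x=\infty$, because there the prefactor in (\ref{blocks}) is regular and $\cos\alpha$ is $u$ times a regular function. The cases $v=0$ and $w=0$ follow by symmetry.

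The constant linear combinations $\phi$ of $\varphi_1$ and $\varphi_2$ form a local system $\mathcal L$ of rank two on $Y$. By a \emph{period} we mean an integral $\int\phi\,du\,dv\,dw$ over a compact 3-cycle with coefficients in $\mathcal L$. In the real coordinates $(a,b)$ of $a+b\tau$, the pair $(Y,\mathcal L)$ does not depend on $\tau$. Each cycle thus defines a holomorphic function of $\tau$. We show that \emph{the periods span a space of dimension at most five, and $I_4$ is a Hermitian form in them with constant coefficients.}

We use the following standard result \cite{EV}. Let a smooth affine variety of dimension $n$ have a compactification with normal crossings. Suppose that the monodromy of a local system around each boundary component has no eigenvalue $1$. Then the natural maps $H^i_c\to H^i$ are isomorphisms, and both groups vanish for $i\ne n$.

Our $Y$ is affine, being the preimage of $(\mathbb T\setminus0)^6$ under a finite map. Normal crossings are obtained by blowing up the points where four spins collide, and then the curves where three collide. The local exponents can be read from (\ref{blocks}).
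\begin{itemize}
\item For two spins they are $-\frac18$ and $\frac38$.
\item For three spins the exponent is $-\frac18$, the degree of homogeneity of $\varphi$.
\item For four spins, $u=v=w$ is a half-period or $0$. The differences of $\wp$ then scale with the power $2$ or $-2$, and the exponent is $-\frac14$ or $\frac14$.
\end{itemize}
None of these is an integer, so the result applies to $\mathcal L$ and its dual.

On a finite cover of $Y$ the forms $\varphi_j\,du\wedge dv\wedge dw$ are single valued. They are square integrable, so they extend holomorphically to a smooth compactification. A holomorphic 3-form restricts to zero on the boundary divisor, and therefore defines a class in $H^3_c$. Up to a constant, $I_4$ is the sum of the cup products of these classes with their conjugates. Since $H_c^3=H^3$, the classes are linear combinations of fixed topological classes with the periods as coefficients. Hence $I_4$ is a constant Hermitian form in the periods. For the same reason, the integral over a polyhedral cycle whose boundary lies on the removed divisors is also a period.

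It remains to count. The 48 signed permutations $\sigma$ of $(u,v,w)$ act on $(Y,\mathcal L)$ and multiply a period by $\det\sigma$. Only the part of $H_3(Y,\mathcal L)$ that transforms by $\det$ can contribute. The other homology groups vanish, so the Lefschetz formula gives the dimension of this part as
\[
-\frac1{48}\sum_\sigma\det\sigma\sum_{Z}\chi(Z)\,{\rm tr}(\sigma|\mathcal L_Z).
\]
Here $Z$ runs over the components of the fixed set of $\sigma$, and $\chi$ is the Euler characteristic.

Since $x,y,z$ are distinct on $Y$, only pure sign changes have fixed points. Each reversed coordinate must be $0$ or a half-period. At $u=0$ the reversal sends $\alpha$ to $\pi-\alpha$ and exchanges $\varphi_1$ and $\varphi_2$, so the trace is $0$. At half-periods it acts trivially, and the trace is $2$.

For $n=0,1,2,3$ there are $1,9,18,6$ ways to place $n$ reversed coordinates at distinct half-periods. The map $\wp$ is two-to-one over the sphere minus four branch points, a set with $\chi=-2$. Each of these fixed sets therefore has Euler characteristic $(3-n)!$ times the coefficient of $\xi^{3-n}$ in $(1+2\xi)^{-2}(1+\xi)^{4-n}$. These numbers are $-24,6,-2,1$. The dimension is
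\begin{equation}
-\frac2{48}\big[-24-9\cdot6+18\cdot(-2)-6\big]=5 .
\end{equation}

\subsection{Determination of the differential equation}

Under a modular transformation $u$ has weight $-1$ and $\wp$ has weight $2$. The space of periods is therefore preserved with weight $-3-\frac14$. Let $\mathcal V$ be this space multiplied by $\eta^{-3/2}$. It has weight $-4$ and dimension $d\le5$, and $|\eta|^{-3}I_4$ is a Hermitian form in its elements. Four facts determine its exponents.

(a) \emph{Every exponent has ${\rm Re}\,s\ge-\frac18$.} Let $|{\rm Re}\,\tau|\le1$ and $t\ge1$. For $0\le{\rm Im}\,\zeta\le t$, the product formula for $\theta_1$ gives $|\Omega(\zeta)|=O(e^{\pi{\rm Im}\,\zeta})$. It gives a matching lower bound when $\zeta$ stays a fixed distance from $\Lambda$. On a fixed compact cycle, $u\pm v$ do stay a fixed distance from $\Lambda$. By symmetry we may take $0\le{\rm Im}\,v\le{\rm Im}\,u\le t/2$, and then (\ref{add}) gives
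\[
|x-y|\ge c\,e^{-2\pi{\rm Im}\,v}\ge c\,|q|^{1/2}.
\]
The same bound holds for the other two pairs. By (\ref{Gbound}), every period is $O(t^3|q|^{-1/16})$. Every element of $\mathcal V$ is thus $O(t^3|q|^{-1/8})$.

(b) \emph{Some exponent with real part $-\frac18$ is repeated.} Otherwise all elements of $\mathcal V$ would be $O(|q|^{-1/8})$. This would give $I_4=O(|q|^{-1/8})$, contradicting (\ref{long}).

(c) \emph{The number $-\frac1{16}$ is an exponent.} Consider the real tetrahedron
\[
\mathcal A=\{|u|<v<w<1-v\},
\]
whose faces lie on the removed divisors. On $\mathcal A$, the differences of $\wp$ are those of $\pi^2/\sin^2\pi u$ times factors $1+O(q)$, uniformly and holomorphically in $q$. At $q=0$ the block $\varphi_1$ has constant phase. Its integral over $\mathcal A$ is therefore a power series in $q$ with nonzero constant term.

(d) \emph{The numbers $-\frac18$ and $\frac38+n$ are exponents, for some integer $n\ge0$.} Use the translate $\mathcal A+\frac\tau2(1,1,1)$. For imaginary $\tau$ it covers the region $e_3<x<y<z<e_2$ four times, and we take $0<\alpha<\frac\pi2$. Let $\phi_+$ and $\phi_-$ be the prefactor in (\ref{blocks}) times $\cos(\frac\alpha2-\frac\pi8)$ and $\sin(\frac\alpha2-\frac\pi8)$. They are even and odd under exchange of the two gaps $y-x$ and $z-y$.

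With $r=q^{1/2}$ we have $\wp(u+\tau/2)=c(q)+r\,\xi(u,r)$, where
\[
\xi(u,0)=-8\pi^2\cos2\pi u,\qquad \xi(u,-r)=-\xi(\tfrac12-u,r).
\]
The differences of $\xi$ are their values at $r=0$ times uniform holomorphic factors $1+O(r)$. The map $(u,v,w)\mapsto(\frac12-w,\frac12-v,\frac12-u)$ preserves $\mathcal A$. Combined with $r\mapsto-r$, it exchanges the two gaps. The periods of $\phi_+$ and $\phi_-$ are therefore $r^{-1/8}$ times an even and an odd power series in $r$, respectively. Since $\phi_+>0$, the first gives the exponent $-\frac18$. The second gives an exponent $\frac38+n$, provided that it is not identically zero.

To see that it is not, let $t\to0$, so that $\epsilon=1-\lambda\to0$. After an affine change of variables, the period is a nonzero multiple of
\[
\int_{\epsilon<x<y<z<1}\phi_-\;\omega(x)\omega(y)\omega(z)\,dx\,dy\,dz,\qquad
\omega(x)=[x(x-\epsilon)(1-x)]^{-1/2}.
\]
Where $\phi_->0$ we have $z-y<y-x$, hence $z<2y$ and $\phi_-=O((z-y)^{-1/8})$. Splitting $y$ into dyadic ranges bounds this part by a constant times $\sum_j(j+1)(2^j\epsilon)^{-1/8}=O(\epsilon^{-1/8})$. On the region $y<2\epsilon$, $z>4\epsilon$ we have $\phi_-\le-c\,\epsilon^{-1/8}$, and this region has weight of order $\ln(1/\epsilon)$. The integral is therefore negative for small $\epsilon$.

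We now apply (\ref{valence}) with $k=-4$. Facts (b)--(d) supply four exponents, with real parts $-\frac18,-\frac18,-\frac1{16}$ and $\frac38+n$. Their sum is at least $\frac1{16}$, whereas $d=4$ would require a sum of at most $-\frac13$. So $d=5$.

By (a), the sum of all five exponents has real part at least $-\frac1{16}$. It also equals $-l/6$, so $l=0$ and the sum vanishes. This forces $n=0$, and the fifth exponent has real part $-\frac1{16}$. By (d), the repeated exponent is $-\frac18$ itself. The exponents are therefore
\begin{equation}
\mathbf s^0=\big(-\tfrac18,-\tfrac18,-\tfrac1{16},-\tfrac1{16},\tfrac38\big).
\end{equation}

Since $l=0$, $\mathcal V$ is the kernel of a monic modular operator of order five, from weight $-4$ to weight $6$. By Bol's identity, $\delta^5$ is one such operator. Any other differs from it by Rankin--Cohen brackets \cite{Zagier} with modular forms of weights $2,4,6,8,10$, as one sees by removing leading terms in turn. The space of weight 2 is zero and the other four are one-dimensional. The four brackets are those displayed in (\ref{ode}), and the exponents fix their coefficients. This establishes (\ref{ode}) and (\ref{p}) as the equation of $\mathcal V$.

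\subsection{Determination of the coefficients}

By (\ref{valence}), the exponents of a modular-invariant subspace of $\mathcal V$ sum to a multiple of $\frac16$. Every proper nonempty subcollection of $\mathbf s^0$ sums to $\pm j/16$ with $1\le j\le6$. Thus $\mathcal V$ is irreducible. By Schur's lemma, its invariant Hermitian form is unique up to a factor.

To find this form, we perturb the roots of $p$ to generic real numbers $s_1,\dots,s_5$ near $\mathbf s^0$, with sum zero. The solution space of (\ref{ode}) stays irreducible, by the same argument. It has the basis $F_a=(-q)^{s_a}f(s_a;q)$, which we take real on the line ${\rm Re}\,\tau=\frac12$.

The functions $\eta^8F_a$ have weight zero. They satisfy a Fuchsian equation in $\zeta=1728/(1728-j(\tau))$, where $j$ is the modular invariant. The variable $\zeta$ runs from $0$ to $1$ as $\tau$ descends this line from the cusp to $\rho$. Equation (\ref{ode}) is regular at $\rho$ and at $i$, so there are no logarithms, and the local exponents are
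\[
\zeta=0:\ \ s_a+\tfrac13;\qquad
\zeta=1:\ \ (0,1),\ (\tfrac13,\tfrac43),\ \tfrac23;\qquad
\zeta=\infty:\ \ (0,1,2),\ (\tfrac12,\tfrac32).
\]
The eigenvalue multiplicities are $(1,1,1,1,1)$, $(2,2,1)$ and $(3,2)$, and the index of rigidity is $5+9+13-25=2$. An irreducible local system of index 2 is determined by its local monodromies \cite{Katz}. The dual system and the complex conjugate system have the same local monodromies, so they are isomorphic. Hence an invariant sesquilinear expression exists. Invariance under $\tau\to\tau+1$ makes it diagonal, $\sum_ah_a|F_a|^2$.

We now use Oshima's connection formula \cite{Oshima}. Take a rigid equation with singular points $0,1,\infty$ and generic exponents. Represent each group of exponents that differ by integers by its smallest member, and suppose there are $n_0$ groups at $0$ and $n_1$ at $1$. Let $\beta$ at $0$ and $\mu$ at $1$ have multiplicity one. Then the solution $\zeta^\beta(1+\cdots)$ contains the solution $(1-\zeta)^\mu(1+\cdots)$ with coefficient
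\[
\frac{\prod_{\beta'\ne\beta}\Gamma(1+\beta-\beta')\prod_{\mu'\ne\mu}\Gamma(\mu'-\mu)}
{\prod_{\mathbf m'}\Gamma\big(\Sigma(\mathbf m')-{\rm ord}\,\mathbf m'+1\big)} .
\]
The denominator runs over the splittings $\mathbf m'+\mathbf m''$ of the multiplicities into two rigid types, with $\beta$ in $\mathbf m'$ and $\mu$ in $\mathbf m''$. There are exactly $n_0+n_1-2$ of them. The number $\Sigma(\mathbf m')$ is the sum of the representative exponents of $\mathbf m'$ at the three points, counted with multiplicity.

Take $\beta=s_a+\frac13$ and $\mu=\frac23$, so that there are six splittings. Two have $\mathbf m'$ of order one, with exponents $(\beta;0;0)$ and $(\beta;\frac13;0)$. Four have order two, with exponents $(\beta,s_b+\frac13;\,0,\frac13;\,0,\frac12)$ for $b\ne a$. Since $\zeta\simeq-1728q$, the coefficient of $(1-\zeta)^{2/3}$ in $\eta^8F_a$ is a common constant times
\begin{equation}
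c_a(\mathbf s)=\frac{1728^{-s_a}}{\Gamma(s_a+\frac13)\Gamma(s_a+\frac23)}
\prod_{b\ne a}\frac{\Gamma(1+s_a-s_b)}{\Gamma(s_a+s_b+\frac12)} .
\end{equation}

Extract this coefficient from the antiholomorphic factor of the invariant $\sum h_aF_a\bar F_a$. The result, $\sum h_ac_a(\mathbf s)F_a$, is an eigenvector of the monodromy at $\zeta=1$ for its simple eigenvalue.

A second expression for this eigenvector comes from the adjoint equation, which is (\ref{ode}) with exponents $-\mathbf s$. Call its basis $F_a^\vee$. Lagrange's bilinear concomitant is an invariant pairing of the two solution spaces. Evaluated at the cusp, it pairs $F_a$ only with $F_a^\vee$, with value $p'(s_a)$. So $\sum F_a\otimes F_a^\vee/p'(s_a)$ is invariant, and $\sum c_a(-\mathbf s)F_a/p'(s_a)$ is again an eigenvector for the simple eigenvalue. Comparing the two expressions, we get
\begin{equation}
h_a\propto\frac{c_a(-\mathbf s)}{c_a(\mathbf s)\,p'(s_a)}
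=1728^{2s_a}\gamma(s_a+\tfrac13)\gamma(s_a+\tfrac23)\prod_{b\ne a}\gamma(s_b-s_a)\gamma(s_a+s_b+\tfrac12).
\end{equation}

The right side is minus the residue at $s=s_a$ of
\begin{equation}
\Phi(s)=1728^{2s}\,\frac{\gamma(s+\frac13)\gamma(s+\frac23)}{\gamma(2s+\frac12)}
\prod_{b=1}^5\gamma(s_b-s)\,\gamma(s+s_b+\tfrac12).
\end{equation}
The invariant form is thus proportional to
\begin{equation}
\frac1{2\pi i}\oint\Phi(s)\,|q|^{2s}f(s;q)f(s;\bar q)\,ds,\label{contour}
\end{equation}
taken over three small fixed circles around $-\frac18$, $-\frac1{16}$ and $\frac38$. This expression is continuous in $\mathbf s$, so it remains invariant at $\mathbf s=\mathbf s^0$.

At $\mathbf s^0$, the principal parts of $\Phi$ at the three poles are a common nonzero constant times
\[
\frac1{(s+\frac18)^2}+\frac{4\pi A}{s+\frac18},\qquad
\kappa^2\Big[\frac1{(s+\frac1{16})^2}+\frac{4\pi B}{s+\frac1{16}}\Big],\qquad
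-\frac{4\pi C}{s-\frac38}.
\]
The values (\ref{kappa})--(\ref{C}) follow from $\gamma(\varepsilon)=\varepsilon^{-1}e^{2\psi(1)\varepsilon+O(\varepsilon^3)}$ and the identities
\begin{gather*}
\gamma(x)\gamma(1-x)=1,\qquad \gamma(x)\gamma(-x)=-x^{-2},\qquad
\gamma(x)\gamma(x+\tfrac12)=2^{1-4x}\gamma(2x),\\
\gamma(x)\gamma(x+\tfrac13)\gamma(x+\tfrac23)=3^{1-6x}\gamma(3x).
\end{gather*}
For $A$ and $B$ one uses their logarithmic derivatives, together with $\Psi(\frac18),\Psi(\frac38)=-8\ln2\mp2\sqrt2\ln(1+\sqrt2)$.

Since $\partial_s|q|^{2s}=-4\pi t|q|^{2s}$, the residues in (\ref{contour}) add up to a nonzero multiple of $|q|^{-1/4}N$. By uniqueness of the invariant form,
\begin{equation}
I_4={\rm const}\times|\eta|^3|q|^{-1/4}N .
\end{equation}
Insert this and (\ref{I2}) in (\ref{I}). As $t\to\infty$ we have $\Theta\to2$, $R\to1$ and $N/t\to1$, and $V\to3$ by (\ref{long}). This fixes the constant and completes the derivation of (\ref{main}).

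\subsection{Values of the critical cumulant}

In the fundamental domain $|q|\le e^{-\pi\sqrt3}<0.0044$, so a few terms of each series are enough. The recursions give
\begin{align*}
f_0&=1+\tfrac52q+6.898478\,q^2+15.4947\,q^3+33.79\,q^4+\cdots,\\
f_1&=1+(\tfrac52+\tfrac1{1156})q+6.892788\,q^2+15.4757\,q^3+33.73\,q^4+\cdots,\\
f_2&=1+2.408318\,q+6.659\,q^2+\cdots,\\
\dot f_0&=-0.118733\,q^2-0.382\,q^3+\cdots,\\
\dot f_1&=0.0304747\,q-0.057759\,q^2-0.208\,q^3+\cdots,\\
g_-&=1+\tfrac14q+0.559476\,q^2+0.8194\,q^3+1.28\,q^4+\cdots,\\
g_+&=1+\tfrac{15}{68}q+0.523897\,q^2+0.7783\,q^3+1.22\,q^4+\cdots.
\end{align*}
Our decimal values were obtained by summing these series by hand. For the triangular lattice, $q=-e^{-\pi\sqrt3}$ and
\[
R=0.5113881689,\qquad N=0.057359862,\qquad \Theta|\eta|^3/(2|q|^{1/8})=1.532669046 .
\]
For the square lattice, $q=e^{-2\pi}$ and
\[
R=0.5618645004,\qquad N=0.084839891,\qquad \Theta|\eta|^3/(2|q|^{1/8})=1.448635139 .
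\]
On a long torus, Eq.~(\ref{main}) gives $U^*=A/t+O(e^{-\pi t/4})$. So (\ref{A}) is the cylinder amplitude of Ref.~\cite{BD}. Table~\ref{tab} compares the results with the published estimates. Each estimate lies within about two of its error bars of the exact value.

\begin{table}[h]
\caption{Critical cumulants from Eq.~(\ref{main}) and earlier estimates.}
\label{tab}
\begin{tabular}{l|c|l}
\hline\hline
quantity & exact value (rounded) & earlier estimate\\
\hline
$U^*$, triangular lattice & 0.61182773 & 0.6118277(1), transfer matrix \cite{KB}\\
$U^*$, square lattice & 0.61068967 & 0.6106901(5), transfer matrix \cite{KB}\\
 & & 0.6106924(16), numerical integration \cite{SS}\\
$\lim tU^*$, cylinder & 2.46039990 & 2.46044(2), numerical integration \cite{BD}\\
\hline\hline
\end{tabular}
\end{table}

Three further checks are available. First, Eq.~(\ref{I2}) gives the universal factor of the susceptibility amplitude,
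\begin{equation}
\frac1t\int_{\mathbb T}C_2=\Big(\frac2\pi\Big)^{3/4}\gamma(\tfrac7{16})^2\gamma(\tfrac18)\,
\frac{|\eta|^{3/2}R}{t\,\Theta\,|q|^{1/16}} .
\end{equation}
It equals $1.5855715$ at $\tau=\rho$ and $1.55243295465$ at $\tau=i$. The second value matches all digits of the numerical integral in Ref.~\cite{SS}.

Second, the terms of $N$ that are linear in $t$ come from squares of second-order energy shifts in a magnetic field. Their relative weight should therefore be the square of the relative weight in $R$. The poles of $\Phi$ do give $\kappa^2$, although $\kappa$ was obtained independently from the Dotsenko--Fateev integral.

Third, the invariant function $t^{-4}|q|^{-1/4}N$ must be stationary at $i$ and at $\rho$. This requires $\partial_tN=(4/t-\pi/2)N$ there. Both sides equal $0.206093375$ at $i$, and both equal $0.174833195$ at $\rho$.

\section{Conclusions}

Starting from the critical spin correlations on the torus, we have derived an exact formula for the Binder cumulant of the two-dimensional Ising model. It holds for every modular parameter. Its constants are gamma and digamma values, and its series follow from one recursion of second order and one of fifth order in $\delta$. For the periodic triangular lattice, both coordinates of the limiting crossing point are now known exactly: $T_c=4/\ln3$ and $U^*=0.61182773\ldots$. A finite-size analysis in this universality class can use $U^*(\tau)$ as an input, with no need to fit it. We have not calculated the higher cumulants, the slope of $U$ at the crossing, or the corrections at finite $L$.

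\end{document}
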